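\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Quo}{\operatorname{Quo}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\Wa}{{\mathcal W}}
\newcommand{\Fa}{{\mathcal F}}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dm}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Functors from Association Schemes:\\[4pt]
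Largest Domains and Possible Values}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
French showed that admissible morphisms of association schemes satisfy a first isomorphism theorem and induce homomorphisms of adjacency algebras. He deduced that the virtual representations of a scheme form a module over the representation ring of its thin quotient. We give optimal forms of these results. We find the largest category containing French's in which every morphism is a quotient map onto a subscheme, and we extend the adjacency algebra functor to all morphisms by using completely positive maps. Our main theorem determines, for every finite group $G$ and up to trivial summands, the modules that arise from schemes with thin quotient $G$. Apart from one regular summand, they are exactly the modules of virtual representations of $G$-graded rational algebras with a positive involution.
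\end{abstract}

\section{Introduction}

Finite groups can be identified with thin association schemes, and much of the language of group theory carries over to schemes in general; see Zieschang \cite{PHZ}. In particular, a scheme $S$ has subschemes, quotients and an adjacency algebra $\A(S)$. It also determines two groups, the thin radical $\Rad(S)$ and the thin quotient $\Quo(S)$.

Hanaki \cite{HanCat} studied the category of all morphisms of schemes. French \cite{Fr} singled out the subcategory $\Sa$ of admissible morphisms. He proved that $\Sa$ has a first isomorphism theorem and that $\Rad$, $\Quo$ and $\A$ are functors on it. He then showed that $\A(S)$ is a comodule algebra over the group algebra of $G=\Quo(S)$. Thus the group $R(S)$ of virtual representations of $S$ is a module over the representation ring $R(G)$, which recovers a theorem of Hanaki \cite{HanProd}. Admissible morphisms have since been studied in connection with hypergroups \cite{Jun} and coherent configurations \cite{LJJ}, and Matsumoto, Ogawa and Okuda \cite{MOO} constructed a contravariant functor on surjective morphisms. Dade's theory of graded algebras \cite{Dade}, applied to schemes by Hanaki \cite{HanCl} and Miyazaki \cite{Miy}, describes the representations of $S$ through projective representations of subgroups of $G$. These results raise two questions: how far can the functors be extended, and which comodule algebras and modules occur as their values?

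We fix notation in Section \ref{sec:background}. In Section \ref{sec:first}, we define weakly admissible morphisms. They form the unique largest category containing $\Sa$ in which every morphism $\phi$ induces an isomorphism from the quotient by $\ker\phi$ onto a subscheme (Theorem \ref{thm:first}). Kernels in this category need not be normal, so it is strictly larger than $\Sa$. Both of French's adjunctions extend to it. In Section \ref{sec:adj}, we extend $\A$ to all morphisms, with values in completely positive maps, and we show that admissibility is exactly what is needed to obtain algebra homomorphisms (Theorem \ref{thm:cp}).

The rest of the paper concerns the second question. If $\Quo(S)=G$, then $\A(S)$ is the direct sum of $\Cx[G]$ and the complexification $B_\Cx$ of a $G$-graded rational algebra $B$ with a positive involution. Our main result, Theorem \ref{thm:main}, is a converse. For \emph{every} such $B$ and every sufficiently large $m$, there is a scheme $S$ with thin quotient $G$ such that
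\[
\A(S)\cong \Cx[G]\oplus \Mat_8(B_\Cx)\oplus N
\qquad\text{and}\qquad
R(S)\cong R(G)\oplus R(B_\Cx)\oplus\Z^m .
\]
Here $N$ is a sum of $m$ matrix algebras with elementary gradings, and $R(G)$ acts on $\Z^m$ through dimension. This classifies the modules in the theorem of Hanaki and French up to trivial summands. We do not determine the least possible $m$.

For the proof, we show in Section \ref{sec:models} that $\Mat_8(B)$ can be realized as the span of $\{0,\pm1\}$-matrices with disjoint supports. In Section \ref{sec:ext}, we build a scheme around these matrices while controlling all other summands of its adjacency algebra. In Section \ref{sec:Hopf}, we deduce the theorem and express it in terms of subgroups of $G$ and their cohomology classes.

\section{Background on association schemes}\label{sec:background}

All schemes and groups are finite. We use the notation of \cite{PHZ} and \cite{Fr}, and references to \cite{Fr} follow the arXiv numbering.

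Let $S$ be a scheme on $X$. For $s\in S$, we write $s^*$ for the transpose, $n_s$ for the valency, $\sigma_s$ for the adjacency matrix, and $\langle s\rangle$ for the smallest closed subset containing $s$. We put $xs=\{y:(x,y)\in s\}$. A closed subset $K$ gives a subscheme on each geometric coset $xK$, and a quotient map $\pi_K:S\to S\dm K$. A partition of $X\times X$ that contains the diagonal and is closed under transposition is a scheme if and only if its adjacency matrices span an algebra.

A morphism $\phi$ from $S$ to a scheme $T$ on $Y$ consists of maps $X\to Y$ and $S\to T$ such that $(x,x')\in s$ implies $(\phi(x),\phi(x'))\in\phi(s)$. Its fibers in $X$ are the geometric cosets of $\ker\phi$. It is {\it admissible} if $\phi(xs)=\phi(x)\phi(s)$ for all $x$ and $s$. Isomorphisms, inclusions of subschemes, and quotients by normal closed subsets are admissible. Every morphism to a thin scheme is admissible, and its kernel contains the thin residue $O^\vartheta(S)$ \cite[Section 3]{Fr}. Recall that $O^\vartheta(S)$ is generated by the sets $ss^*$, and that $\Quo(S)$ is the group $S\dm O^\vartheta(S)$.

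If a group acts transitively on $X$, its orbits on $X\times X$ form the {\it orbital scheme}. The adjacency algebra of this scheme is the centralizer algebra of the action.

\begin{defn}
A {\it $G$-scheme} is a scheme $S$ on $X$ with a surjection $\delta:X\to G$ such that $\deg s:=\delta(x)^{-1}\delta(x')$ is independent of $(x,x')\in s$. Two points $x,x'$ are {\it linked} if $(x,z)$ and $(x',z)$ lie in the same relation for some $z$. The $G$-scheme is {\it tight} if any two points in a fiber of $\delta$ are joined by a chain of links.
\end{defn}

\begin{rem}\label{rem:tight}
The degrees define a $G$-grading on $\A(S)$. Linked points lie in one coset of $O^\vartheta(S)$. Hence, in a tight $G$-scheme, the thin residue consists of all relations of degree $1$, and $\deg$ identifies $\Quo(S)$ with $G$.
\end{rem}

A graded matrix algebra is {\it elementary} if it has matrix units $e_{ij}$ that are homogeneous of degrees $p_i^{-1}p_j$, for some $p_i\in G$. We call a graded algebra {\it negligible} if it is a direct sum of elementary matrix algebras.

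\section{First isomorphism theorem}\label{sec:first}

In this section, we find the largest extension of $\Sa$ with a first isomorphism theorem. Throughout, $\phi$ is a morphism from a scheme $S$ on $X$ to a scheme $T$ on $Y$, and $K=\ker\phi$.

\begin{defn}
We say that $\phi$ is {\it strict} if $\phi(S)$ is closed, $\phi(X)$ is a geometric coset of $\phi(S)$, and $\phi$ induces an isomorphism from $S\dm K$ onto the subscheme on $\phi(X)$.
\end{defn}

French's first isomorphism theorem \cite[Theorem 4.5]{Fr} says that an admissible morphism is strict and has normal kernel. Conversely, a strict morphism with normal kernel is a composite of admissible morphisms. Any larger category must therefore allow kernels that are not normal.

\begin{lem}\label{lem:strict}
The morphism $\phi$ is strict if and only if, whenever $(\phi(x),y)\in\phi(s)$, there is a pair $(x_1,x_2)\in s$ with $\phi(x_1)=\phi(x)$ and $\phi(x_2)=y$.
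\end{lem}

\begin{proof}
Suppose that $\phi$ is strict and $(\phi(x),y)\in\phi(s)$. Then $y=\phi(x')$ for some $x'$, and $(xK,x'K)\in\pi_K(s)$. This gives the required pair.

Conversely, the condition implies that $\phi(x)\phi(S)=\phi(X)$ for every $x$. A path that starts in $\phi(X)$ and follows two relations of $\phi(S)$ therefore ends in $\phi(X)$, so $\phi(S)$ is closed. The condition also says that the bijection $X/K\to\phi(X)$ carries $\pi_K(s)$ onto the restriction of $\phi(s)$ to $\phi(X)$.
\end{proof}

\begin{defn}
We say that $\phi$ is {\it weakly admissible} if, whenever $(\phi(x),y)\in\phi(s)$, there is a pair $(x_1,x_2)\in s$ with $x_1\in x\langle s\rangle$, $\phi(x_1)=\phi(x)$ and $\phi(x_2)=y$.
\end{defn}

Admissibility is the same condition with the stronger requirement $x_1=x$.

\begin{lem}\label{lem:hered}
A morphism is weakly admissible if and only if its restriction to every subscheme is strict. A composite of weakly admissible morphisms is weakly admissible.
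\end{lem}

\begin{proof}
Among the subschemes containing the point $x$ and the relation $s$, the smallest is the one on $x\langle s\rangle$. The first claim thus follows from Lemma \ref{lem:strict}.

Let $\phi$ and $\psi$ be weakly admissible, and suppose $(\psi\phi(x),z)\in\psi\phi(s)$. Choose $(y_1,y_2)\in\phi(s)$ with $y_1\in\phi(x)\langle\phi(s)\rangle$, $\psi(y_1)=\psi\phi(x)$ and $\psi(y_2)=z$. By the first claim, $\phi(x\langle s\rangle)$ is a coset of a closed subset containing $\phi(s)$. Hence $y_1=\phi(x')$ for some $x'\in x\langle s\rangle$. Weak admissibility of $\phi$ at $x'$ gives a pair $(x_1,x_2)\in s$ over $(y_1,y_2)$ with $x_1\in x'\langle s\rangle=x\langle s\rangle$.
\end{proof}

Let $\Wa$ be the category of schemes and weakly admissible morphisms.

\begin{thm}\label{thm:first}
The category $\Wa$ contains $\Sa$. Every morphism $\phi$ in $\Wa$ is strict, and factors in $\Wa$ as $\pi_K$ followed by an isomorphism and an inclusion of a subscheme. Every category of schemes that contains $\Sa$ and consists of strict morphisms is contained in $\Wa$.
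\end{thm}

\begin{proof}
Strictness follows from Lemma \ref{lem:hered}. Since $\phi$ is $\pi_K$ followed by an isomorphism onto a subscheme, $\pi_K$ inherits weak admissibility from $\phi$. A category containing $\Sa$ contains all inclusions of subschemes, and hence all restrictions of its own morphisms. If these are strict, Lemma \ref{lem:hered} shows that the category lies in $\Wa$.
\end{proof}

\begin{example}
We show that $\Wa\ne\Sa$. Let $p\geq13$ be a prime with $p\equiv1\pmod4$. Let $\Gamma=\mathrm{PSL}_2(p)$, and let $C$ be a cyclic subgroup of order $(p+1)/2$. By Dickson's classification of the subgroups of $\Gamma$, the only subgroup strictly between $C$ and $\Gamma$ is a dihedral group $D$ of order $p+1$. Let $\phi$ be the quotient map from the orbital scheme on $\Gamma/C$ to that on $\Gamma/D$. It is strict, and it is constant on every proper subscheme. So it is weakly admissible.

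If $\phi$ were admissible, $C$ would be transitive on every $D$-orbit in $\Gamma/D$. The set $D\setminus C$ consists of the $(p+1)/2$ involutions of $D$. All involutions of $\Gamma$ are conjugate, with centralizers of order $p-1$, so each fixes $(p-1)/2$ points of $\Gamma/D$. Since $(p^2-1)/4<p(p-1)/2=|\Gamma/D|$, some point is fixed by no element of $D\setminus C$. Its $D$-orbit splits into two $C$-orbits.
\end{example}

Let $\Wa_{\rm a}$ be the quotient of $\Wa$ in which morphisms that agree on relations are identified.

\begin{cor}
The constructions $\Rad$ and $\Quo$ are functors from $\Wa_{\rm a}$ to groups. They are, respectively, right and left adjoint to the functor taking a group to its thin scheme.
\end{cor}

\begin{proof}
Let $\phi$ be weakly admissible. If $s$ is thin, then $\langle s\rangle$ is a cyclic group. Its image is a subscheme isomorphic to a quotient of this group, so $\phi(s)$ is thin. Also, $\phi(O^\vartheta(S))\subseteq O^\vartheta(T)$, because $T\dm O^\vartheta(T)$ is thin. Since $\phi(pq)\subseteq\phi(p)\phi(q)$, we obtain the two functors.

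A morphism taking all relations to thin relations is admissible. So $\Wa$ and $\Sa$ have the same morphisms into and out of thin schemes, and the adjunction bijections of \cite[Propositions 5.3 and 5.5]{Fr} still apply. They send a morphism to the homomorphism it induces on relations, so they are natural on $\Wa_{\rm a}$.
\end{proof}

\section{Adjacency algebras of association schemes}\label{sec:adj}

We now allow arbitrary morphisms. Put $\hat\sigma_s=\sigma_s/n_s$. For a morphism $\phi:S\to T$, define a linear map $\A(\phi):\A(S)\to\A(T)$ by $\hat\sigma_s\mapsto\hat\sigma_{\phi(s)}$. This is French's formula.

We use two standard facts \cite{Paulsen}. The orthogonal projection of a matrix algebra onto a unital $*$-subalgebra is completely positive and preserves the trace. A unital completely positive map $\Phi$ satisfies the Schwarz inequality $\Phi(a^*a)\geq\Phi(a)^*\Phi(a)$.

\begin{thm}\label{thm:cp}
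With this definition, $\A$ is a functor from the category of all morphisms of schemes to the category of $C^*$-algebras and unital completely positive maps. For a morphism $\phi$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is admissible.
\item $\A(\phi)$ is an algebra homomorphism.
\item Some unital algebra homomorphism takes each $\sigma_s$ to a nonzero multiple of $\sigma_{\phi(s)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Functoriality and unitality are immediate. Let $P$ be the $X\times Y$ incidence matrix of the graph of $\phi$. The orthogonal projection $E:\Mat_Y(\Cx)\to\A(T)$ averages the entries of a matrix over each relation. The matrix $P^{\sf T}\sigma_sP$ is supported on $\phi(s)$, and its entries sum to $|X|n_s$. Hence
\begin{equation}\label{eq:cp}
\A(\phi)(a)=\frac{|Y|}{|X|}\,E(P^{\sf T}aP),
\end{equation}
and this map is completely positive.

The implication from (1) to (2) is \cite[Corollary 6.4]{Fr}, and (2) implies (3). Let $f$ be a homomorphism as in (3), with $f(\hat\sigma_s)=u_s\hat\sigma_{\phi(s)}$. Composing $f$ with the valency character shows that $\chi(\hat\sigma_s)=u_s$ defines a linear character of $\A(S)$. The diagonal morphism $\Delta:S\to S\boxtimes S$ induces $\hat\sigma_s\mapsto\hat\sigma_s\otimes\hat\sigma_s$. Thus $\Psi=(\chi\otimes{\rm id})\circ\A(\Delta)$ is unital and completely positive. It takes $\sigma_s$ to $u_s\sigma_s$, so it is bijective and $f=\A(\phi)\circ\Psi$. The Schwarz inequality gives
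\[
f(a)^*f(a)=\A(\phi)(\Psi(a^*a))\geq\A(\phi)(\Psi(a)^*\Psi(a))\geq f(a)^*f(a).
\]
Therefore $\A(\phi)(b^*b)=\A(\phi)(b)^*\A(\phi)(b)$ for all $b$. Put $b=\sigma_s$ and take traces. By \eqref{eq:cp},
\[
\sum_{x\in X}\ \sum_{y\in\phi(x)\phi(s)}|xs\cap\phi^{-1}(y)|^2=|X|\,\frac{n_s^2}{n_{\phi(s)}}.
\]
For each $x$, the $n_{\phi(s)}$ numbers being squared have sum $n_s$. Equality in the Cauchy--Schwarz inequality forces them to be equal, hence positive. This is admissibility.
\end{proof}

\section{Signed models of graded algebras}\label{sec:models}

In this section, we represent graded algebras by $\{0,\pm1\}$-matrices with disjoint supports. Such systems of matrices are close to Higman's weighted coherent configurations \cite{Hig}. We start from an arbitrary rational representation and change its entries by Hadamard transforms.

\begin{defn}
A {\it positive $G$-algebra} is a finite dimensional unital $G$-graded $\Q$-algebra $B$ with an involution $*$ such that $B_g^*=B_{g^{-1}}$ and the regular trace of $bb^*$ is positive for all $b\neq0$.
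\end{defn}

Fix a nonzero positive $G$-algebra $B$. Then $B'=\Mat_8(B)$, graded entrywise and equipped with the conjugate transpose, is another. Let $\tau$ be its regular trace, normalized by $\tau(1)=1$. Positivity implies that $B'$ is semisimple, so its left and right regular traces agree and $\tau(b^*)=\tau(b)$. Also, $\tau$ vanishes in degrees other than $1$. Thus $\tau(bc^*)$ is an inner product for which $*$ is an isometry and the spaces $B'_g$ are orthogonal.

Every positive rational is the norm of a rational quaternion. It follows that the orthogonal sum of four copies of any positive definite rational space has an orthonormal basis.

\begin{lem}\label{lem:basis}
The algebra $B'$ has an orthonormal basis $b_0=1,b_1,\dots,b_d$ of homogeneous elements, with an involution $j\mapsto j^*$ of the indices, such that $b_j^*=\pm b_{j^*}$, and $j^*=j$ whenever $(\deg b_j)^2=1$.
\end{lem}

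\begin{proof}
If $g\neq g^{-1}$, then $B'_g$ is an orthogonal sum of $64$ isometric spaces. Choose an orthonormal basis for it, and use its image under $*$ for $B'_{g^{-1}}$. If $g=g^{-1}$, each eigenspace of $*$ on $B'_g$ is an orthogonal sum of $8$ copies of one space and $28$ copies of another, corresponding to the diagonal and off-diagonal positions. So it has an orthonormal basis. In the eigenspace containing the unit vector $1$, a reflection moves one basis vector to $1$.
\end{proof}

\begin{defn}
A {\it model} consists of a nonempty finite set $Y$, a map $\delta:Y\to G$, and a unital homomorphism $\pi:B'\to\Mat_Y(\Q)$ with $\pi(b^*)=\pi(b)^{\sf T}$. Its {\it entries}, the linear forms $\lambda_{yy'}(b)=\pi(b)_{yy'}$, must satisfy two conditions:
\begin{enumerate}
\item $\lambda_{yy'}$ vanishes on $B'_g$ unless $g=\delta(y)^{-1}\delta(y')$;
\item $\lambda_{yy}=\tau$ for all $y$.
\end{enumerate}
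\end{defn}

Direct sums of models are models, and we may translate $\delta$ on the left. Summing over all translates makes the fibers of $\delta$ equal in size.

A {\it Hadamard order} is the order of a Hadamard matrix. Products of Hadamard orders are Hadamard orders. By a theorem of Seberry \cite{Seb}, for every positive integer $k$, the number $2^tk$ is a Hadamard order for all large $t$.

Suppose $Y$ is partitioned into cells of size $h$, with $\delta$ constant on each cell, and let $H$ be a Hadamard matrix of order $h$. To {\it mix} $\pi$ is to conjugate it by the block diagonal matrix with a block $h^{-1/2}H$ on each cell. Mixing preserves rationality and condition (1). If all off-diagonal entries inside a cell are zero, then each new diagonal entry of that cell is the average of the old ones.

\begin{lem}\label{lem:exists}
A model exists.
\end{lem}

\begin{proof}
Choose a homogeneous orthonormal basis of $(B')^4$, let $\delta$ record degrees, and let $\pi$ be right multiplication on row vectors. Every requirement holds except possibly (2), and the diagonal entries average to $\tau$. After summing over the translates of $\delta$, they average to $\tau$ on each fiber. By taking copies, we may assume that each fiber has size $h$, a Hadamard order. Number each fiber by $\Z/h$, and take $h$ copies of the whole representation, also numbered by $\Z/h$. For $g\in G$ and $u\in\Z/h$, form the cell that contains, for each $i$, point $i$ of the fiber over $g$ in copy $u+i$. The points of a cell lie in different copies, so mixing gives (2).
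\end{proof}

Let $v_0,\dots,v_d$ be the basis dual to $b_0,\dots,b_d$. Let $V_g$ be the span of the $v_j$ with $j\geq1$ and $\deg b_j=g$. Each off-diagonal entry of a model lies in some $V_g$. Moreover $\lambda_{y'y}=\lambda_{yy'}^*$, where $v^*(b)=v(b^*)$.

\begin{defn}
Let $\Fa$ be the rational vector space generated by symbols $[v]$, for $v\in\bigcup_gV_g$, subject to $[cv]=c^2[v]$ for $c\in\Q$ and $[v^*]=[v]$. Let $\Fa_+$ be the set of nonnegative combinations of symbols. The {\it distribution} of a model is
\[
\mu=\frac1{|Y|}\sum_{y\neq y'}[\lambda_{yy'}]\in\Fa_+ .
\]
\end{defn}

The space $\Fa$ has a basis indexed by the $*$-orbits of lines in the spaces $V_g$. Thus the distribution records which lines contain entries, and with what total weight. Our aim is a model with distribution $\sum_{j\geq1}[v_j]$. The next two lemmas supply the operations needed.

\begin{lem}\label{lem:scale}
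Suppose given a model and a positive rational $c_e$ for each two-element subset $e$ of $Y$. There is a rational $\varepsilon>0$ and a model obtained by replacing each entry $\lambda_{yy'}$, $y\ne y'$, by a block $\lambda_{yy'}O_{yy'}$, where $O_{yy'}$ is an orthogonal matrix with entries in $\{0,\pm\varepsilon c_{\{y,y'\}}\}$. Each block contributes to the new distribution what $\lambda_{yy'}$ contributed to the old one.
\end{lem}

\begin{proof}
Choose Hadamard orders $k_e$ proportional to the $c_e$. Put $k=\prod_ek_e$ and $k_y=\prod_{e\not\ni y}k_e$. For each of the indices $e$ and $y$, fix a Hadamard matrix of order $k_e$ or $k_y$, scaled to be orthogonal. On
\[
\bigotimes_e\mathbb R^{k_e}\otimes\bigotimes_y\mathbb R^{k_y},
\]
let $O_y$ act by these matrices in the factor $y$ and in the factors $e\ni y$, and by the identity elsewhere. Conjugate $\pi\otimes I$ by $\bigoplus_yO_y$. The diagonal blocks remain $\tau I$, and the other blocks become $\lambda_{yy'}O_yO_{y'}^{\sf T}$. The two matrices in the factor $e=\{y,y'\}$ cancel, so the nonzero entries of $O_yO_{y'}^{\sf T}$ are $\pm k_e/k$. The last claim holds because the rows of this matrix are unit vectors.
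\end{proof}

A {\it move} on $\Fa_+$ is a replacement
\begin{equation}\label{eq:move}
\xi+c\bigl([v]+[w]\bigr)\ \longmapsto\ \xi+\frac c2\bigl([v+w]+[v-w]\bigr),
\end{equation}
where $\xi\in\Fa_+$, $c$ is a positive rational, and $v,w$ lie in the same $V_g$.

\begin{lem}\label{lem:move}
A move takes the distribution of a model to the distribution of a model.
\end{lem}

\begin{proof}
If $v$ and $w$ are linearly dependent, the move changes nothing, so assume that they are independent. We first match entries proportional to $v$ with entries proportional to $w$. We then construct cells so that mixing combines exactly the matched entries.

After taking enough copies of the model, we can select disjoint sets $E_v,E_w$ of unordered pairs that contribute exactly $c[v]$ and $c[w]$ to the distribution. By Lemma \ref{lem:scale}, we may assume that these pairs, suitably oriented, have entries $\pm\varepsilon v$ and $\pm\varepsilon w$ respectively. Fix these orientations. Comparing contributions gives $|E_v|=|E_w|$. We may also assume that the fibers of $\delta$ have equal size.

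Let $\Omega_0$ be the group of permutations of $Y$ that change $\delta$ by a left translation. For each $g'\in G$, it is transitive on the pairs $(y,y')$ with $y\ne y'$ and $\delta(y)^{-1}\delta(y')=g'$. Each $\omega\in\Omega_0$ gives a model $\pi^\omega$ on $(Y,\delta)$, with entries $\lambda_{\omega y,\omega y'}$. Put $\Omega=\Omega_0\times\{0,1\}$, and attach $\pi^\omega$ to both copies of $\omega$.

For each $e=\{y,y'\}$, we define an involution $\iota_e$ of $\Omega$ without fixed points. For each orientation of $e$, equally many elements of $\Omega$ carry it into $E_v$ and into $E_w$, and we match these two sets. We match every remaining element with its other copy. In a suitable orientation, the entries at $e$ of two matched models are either $\pm\varepsilon v$ and $\pm\varepsilon w$, or they are equal and unselected.

Form a multigraph on $\Omega$ with an edge labeled $e$ for each orbit of $\iota_e$. Let $Z$ be the $\F_2$-space with these edges as a basis. Lift $\iota_e$ to an involution of $\Omega\times Z$ that adds the edge traversed to the second coordinate. Let $\Gamma$ be the group generated by all the lifts, and put $\Gamma_y=\langle\iota_e:e\ni y\rangle$. We claim that
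\begin{equation}\label{eq:intersect}
\Gamma_y\cap\Gamma_{y'}=\{1,\iota_e\}\qquad\text{for }e=\{y,y'\}.
\end{equation}
(This is a familiar use of the mod $2$ homology cover; much stronger intersection properties are obtained in \cite{Otto}.) An element $\gamma$ of the intersection takes $(\omega,z)$ to $(\gamma\omega,z+z_\omega)$, where $z_\omega$ is the sum of the edges of a walk from $\omega$ to $\gamma\omega$. Every label occurring in $z_\omega$ contains both $y$ and $y'$, so it is $e$. The edges labeled $e$ are disjoint, and $z_\omega$ has boundary $\omega+\gamma\omega$. Thus either $z_\omega=0$ and $\gamma\omega=\omega$, or $z_\omega$ is the edge labeled $e$ at $\omega$ and $\gamma\omega=\iota_e\omega$. The parity of the length of a word for $\gamma$ decides which case occurs, independently of $\omega$. This proves \eqref{eq:intersect}.

Choose a Hadamard order $h$ divisible by every $|\Gamma_y|$, and cyclic groups $C_y$ of order $h/|\Gamma_y|$. Put $\hat\Gamma=\Gamma\times\prod_yC_y$ and $\hat\Gamma_y=\Gamma_y\times C_y$. These subgroups have order $h$ and still satisfy \eqref{eq:intersect}. Let $\hat\Gamma$ act on $\Omega$ through $\Gamma$. Take the direct sum of the models $\pi^{\gamma\omega}$ over the index set $J=\hat\Gamma\times\Omega$. This is a model on $Y\times J$ with the original distribution. The group $\hat\Gamma$ acts freely on $J$ by left multiplication in the first coordinate. Take as cells the sets $\{y\}\times\hat\Gamma_yi$, for $y\in Y$ and $i\in J$.

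The points of a cell lie in different summands, so mixing gives a model. By \eqref{eq:intersect}, two distinct cells meet either no common summand or exactly two, indexed by some $i$ and $\iota_ei$. In the second case, the block between them consists of zeros and two matched entries $\lambda,\lambda'$, in different rows and columns. Two columns of a Hadamard matrix agree in exactly half of their positions. After mixing, half of the $h^2$ entries of this block are therefore $\pm(\lambda+\lambda')/h$, and half are $\pm(\lambda-\lambda')/h$. So $[\lambda]+[\lambda']$ is replaced by $\frac12[\lambda+\lambda']+\frac12[\lambda-\lambda']$. This changes nothing when $\lambda=\lambda'$, and its total effect on the selected entries is \eqref{eq:move}.
\end{proof}

\begin{lem}\label{lem:connect}
The distribution $\mu$ of any model can be carried to $\nu=\sum_{j\geq1}[v_j]$ by finitely many moves.
\end{lem}

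\begin{proof}
The move \eqref{eq:move} is undone by the move on $v+w$ and $v-w$ with coefficient $c/2$. Being connected by moves is therefore an equivalence relation $\sim$ on $\Fa_+$. It is compatible with sums and positive rational multiples. For $i,j\geq1$, we have
\begin{equation}\label{eq:cov}
\frac1{|Y|}\sum_{y\ne y'}\lambda_{yy'}(b_i)\lambda_{yy'}(b_j)
=\frac1{|Y|}\tr\pi(b_ib_j^*)=\tau(b_ib_j^*)
=\begin{cases}1&i=j,\\0&i\ne j.\end{cases}
\end{equation}
Suppose a linear form on $\Fa$ is invariant under moves. As a function of $v\in V_g$, it satisfies the parallelogram law, so it is a quadratic form on $V_g$. By \eqref{eq:cov}, it takes the same value at $\mu$ and $\nu$. Hence $\nu-\mu$ is a rational combination of changes made by moves, and by reversibility we may take the coefficients to be positive. Let $\rho\in\Fa_+$ be the sum of the terms removed in these moves. Then
\begin{equation}\label{eq:cat}
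\mu+\rho\sim\nu+\rho .
\end{equation}

It remains to cancel $\rho$. Let $\xi$ be $\mu$ or $\nu$. Call $v$ {\it available} if $\xi\sim c[v]+\xi'$ for some $c>0$ and $\xi'\in\Fa_+$. The available vectors span each $V_g$; for $\xi=\mu$ this follows from \eqref{eq:cov}. Multiples of available vectors are available. If $v,w\in V_g$ are available, use half of $\xi$ to produce each of them and then apply a move. This shows that $v+w$ is available. Thus every vector is available.

Dividing $\xi$ among the terms of $\rho$, we obtain $\xi\sim\rho/k+\xi'$ for some positive integer $k$ and some $\xi'\in\Fa_+$. Now apply \eqref{eq:cat}, divided by $k$, a total of $k$ times:
\[
\xi+\mu\sim\xi'+\rho/k+\mu\sim\xi'+\rho/k+\nu\sim\xi+\nu .
\]
The two choices of $\xi$ give $2\mu\sim\mu+\nu\sim2\nu$.
\end{proof}

\begin{prop}\label{prop:signed}
There is a model with $\pi(b_j)=\varepsilon W_j$ for $1\leq j\leq d$, where $\varepsilon>0$ and the $W_j$ are $\{0,\pm1\}$-matrices with zero diagonals and disjoint supports. Every row of every $W_j$ has the same number $n>0$ of nonzero entries. In particular, $\pi$ is an isomorphism from $B'$ onto the rational span of $I,W_1,\dots,W_d$.
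\end{prop}

\begin{proof}
By Lemmas \ref{lem:exists}, \ref{lem:move} and \ref{lem:connect}, some model has distribution $\nu$. Each of its off-diagonal entries is a multiple of a single $v_j$. By Lemma \ref{lem:scale}, we may make all the nonzero multiples equal to $\pm\varepsilon$. The diagonal entries of $\pi(b_j)$ are $\tau(b_j)=0$. Those of $\pi(b_j)\pi(b_j)^{\sf T}$ are $\tau(b_jb_j^*)=1$, so $n=\varepsilon^{-2}$.
\end{proof}

\section{Extensions of association schemes}\label{sec:ext}

Fix a model as in Proposition \ref{prop:signed}, and let $w_j\subseteq Y\times Y$ be the support of $W_j$. In this section, we first construct a scheme in which $d$ of the relations are partitioned by copies of $(w_1,\dots,w_d)$. We then split these relations using the signs of the $W_j$.

\begin{defn}
Let $T$ be a $G$-scheme on $X$. A {\it packing of index $\ell\geq1$} consists of distinct nonidentity relations $t_1,\dots,t_d$ and an indexed family of injections $\beta:Y\to X$, called blocks, such that:
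\begin{enumerate}
\item $\deg t_j=\deg b_j$ and $t_j^*=t_{j^*}$, and some nonidentity relation is not among the $t_j$;
\item every block maps $w_j$ into $t_j$;
\item every pair in $t_j$ lies in $\beta(w_j)$ for exactly $\ell$ blocks $\beta$.
\end{enumerate}
The blocks in (3) are said to {\it cover} the pair.
\end{defn}

\begin{lem}\label{lem:base}
There is a tight $G$-scheme $T$ with a packing such that $\A(T)$ is the direct sum of $\Cx[G]$ and a negligible algebra.
\end{lem}

\begin{proof}
Choose odd integers $r\geq\max(3,|Y|)$ and $q>d$. The wreath product $\Gamma_0=\operatorname{Sym}(r)\wr G$ acts on $X_0=G\times\{1,\dots,r\}$, translating the first coordinate $\delta$ on the left. Its orbital scheme $T_0$ has one nonidentity relation in each degree. This relation has valency $r-1$ in degree $1$ and valency $r$ otherwise. We have $\A(T_0)\cong\Cx[G]\oplus\Cx$.

For $x\neq x'$, let $k(x,x')$ be $q$ times the valency of the relation containing $(x,x')$. Put
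\[
X=\Bigl\{(x,a):x\in X_0,\ a\in\prod_{x'\neq x}\Z/k(x,x')\Bigr\},\qquad \delta(x,a)=\delta(x).
\]
Let $C$ be the group of families $c(x,x')\in\Z/k(x,x')$ with $c(x',x)=-c(x,x')$. It acts on $X$ by adding $c(x,\cdot)$ to $a$. The group $\Gamma=C\rtimes\Gamma_0$ is transitive on $X$, and we let $T$ be its orbital scheme.

For $x\neq x'$, the orbit of $((x,a),(x',a'))$ is specified by the relation $t\in T_0$ containing $(x,x')$ and the residue $u=a_{x'}+a'_x$. Call this orbit $(t,u)$. Its transpose is $(t^*,u)$. Its valency is $|X|/(q|X_0|)$, independently of $t$ and $u$.

Two points over $x$ that agree in a coordinate are linked. There are at least two coordinates, so any two points over $x$ are joined by a chain of links. If $\delta(x)=\delta(x')$, then $(x,0)$ and $(x',0)$ are linked through $(x'',0)$, where $x''$ is a third point of that fiber of $\delta$. Hence $T$ is tight.

Let $t_j=(t,\min(j,j^*))$, where $t$ is the nonidentity relation of $T_0$ of degree $\deg b_j$. By Lemma \ref{lem:basis}, these relations are distinct and satisfy $t_j^*=t_{j^*}$. The relations $(t,0)$ are not used. Embed $Y$ in $X_0$ compatibly with $\delta$. Different unordered pairs involve different coordinates, so this embedding lifts to an injection $\beta:Y\to X$ taking each $w_j$ into $t_j$. The blocks $\gamma\beta$, indexed by $\gamma\in\Gamma$, cover each pair of $t_j$ exactly $|\Gamma||w_j|/|t_j|$ times. This number is independent of $j$, so we have a packing.

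It remains to compute $\A(T)$. Decompose $\Cx^X$ into eigenspaces $M_\eta$ for the characters $\eta$ of $C$. Then $\A(T)$ is the graded direct sum of the algebras $\End_{\Gamma_\eta}(M_\eta)$, with one $\eta$ from each $\Gamma_0$-orbit. Here $\Gamma_\eta$ is the stabilizer of $\eta$ in $\Gamma_0$, and the grading comes from the decomposition $M_\eta=\bigoplus_gM_{\eta,g}$ according to $\delta$. The trivial character contributes $\A(T_0)$.

Suppose that $\eta\neq1$ and $M_\eta\neq0$. The unordered pairs on whose coordinates $\eta$ is nontrivial all contain a common point $x$. We claim that $\Gamma_\eta$ preserves $\delta$. If there are at least two such pairs, then $\Gamma_\eta$ fixes $x$, and the claim follows. If there is just one pair $\{x,x'\}$, an element of $\Gamma_\eta$ that changes $\delta$ must exchange $x$ and $x'$, with $\delta(x)\neq\delta(x')$. But this exchange inverts $\eta$, and $k(x,x')=qr$ is odd, so it cannot fix $\eta$. This proves the claim.

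Each $M_{\eta,g}$ is therefore a $\Gamma_\eta$-module. Decomposing these modules into irreducibles gives homogeneous matrix units for $\End_{\Gamma_\eta}(M_\eta)$, so this algebra is negligible.
\end{proof}

Given a $G$-scheme $T$ on $X$ and a set $F$ with $|F|\geq2$, the {\it blow-up} of $T$ is the wreath product on $X\times F$. Its relations are the preimages of the nonidentity relations of $T$, the identity, and one further relation within the sets $\{x\}\times F$. Its adjacency algebra is $\A(T)\oplus\Cx$, with the new summand in degree $1$. If $T$ is tight and $|X|>1$, then the blow-up is tight.

The next lemma adapts Wilson's method for reducing the index of a design \cite{Wil}.

\begin{lem}\label{lem:spread}
If $T$ has a packing of index $\ell$ and $p$ is a prime dividing $\ell$, then some blow-up of $T$ has a packing of index $\ell/p$.
\end{lem}

\begin{proof}
Order $X$, and let $F$ be a large finite field of characteristic $p$, with trace $\Tr:F\to\F_p$. Choose distinct elements $\theta_x\in F$ such that, for each $x$, the elements $(\theta_x-\theta_{x'})^{-1}$ with $x'<x$ are linearly independent over $\F_p$. They can be chosen successively, since each possible dependence excludes fewer than $|X|$ values of $\theta_x$.

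For each covered unordered pair $\{x,x'\}$, give its $\ell$ covering blocks labels $L_\beta(x,x')\in\F_p$, using each label $\ell/p$ times. For each block $\beta$, choose elements $c_x\in F$, for $x\in\beta(Y)$, such that
\[
\Tr\frac{c_x-c_{x'}}{\theta_x-\theta_{x'}}=L_\beta(x,x')
\]
whenever $\beta$ covers $(x,x')$. By linear independence, we can choose the $c_x$ in increasing order of $x$. Replace $\beta$ by the blocks
\[
y\longmapsto\bigl(\beta(y),\ c_{\beta(y)}+a+\theta_{\beta(y)}b\bigr),
\qquad a,b\in F,\quad \Tr b=0 .
\]
Suppose $\beta$ covers $(x,x')$. Solving for $a$ and $b$, we see that exactly one of these blocks covers $((x,u),(x',u'))$ if $\Tr\frac{u-u'}{\theta_x-\theta_{x'}}=L_\beta(x,x')$, and that none does otherwise. So every pair in the preimage of $t_j$ is covered $\ell/p$ times.
\end{proof}

Our last construction attaches a coordinate to each incident point and block. The idea comes from the strongly regular graphs of Wallis \cite{Wal} and Fon-Der-Flaass \cite{FDF}.

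\begin{lem}\label{lem:glue}
If a tight $G$-scheme $T$ has a packing of index $1$, then there is a tight $G$-scheme $S$ and an integer $k\geq1$ such that
\[
\A(S)\cong\A(T)\oplus B'_\Cx\oplus\Cx^{k-1}
\]
as graded algebras, with the last summand in degree $1$.
\end{lem}

\begin{proof}
Let ${\mathcal B}_x$ be the set of blocks whose image contains $x$. Counting the pairs of $t_1$ that start at $x$ shows that $|{\mathcal B}_x|=n_{t_1}/n$. Call this number $k$. The points of $S$ are the pairs $(x,a)$ with $a:{\mathcal B}_x\to\{\pm1\}$, and $\delta(x,a)=\delta(x)$. We classify a pair $((x,a),(x',a'))$ as follows.
\begin{enumerate}
\item If $x=x'$, record the Hamming distance between $a$ and $a'$.
\item If $(x,x')$ lies in a nonidentity relation $t$ other than the $t_j$, record $t$.
\item If $(x,x')\in t_j$, write it uniquely as $(\beta(y),\beta(y'))$ with $(y,y')\in w_j$. Record $j$ and the sign $a(\beta)a'(\beta)W_j(y,y')$.
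\end{enumerate}
This partition contains the diagonal. It is closed under transposition because $W_j^{\sf T}=\pm W_{j^*}$. Denote the two adjacency matrices in (3) by $\sigma_j^+$ and $\sigma_j^-$.

The functions on the point set have an orthogonal basis indexed by the pairs $(x,P)$ with $P\subseteq{\mathcal B}_x$. The function indexed by $(x,P)$ is $\prod_{\beta\in P}a(\beta)$ over $x$, and is zero elsewhere. Let $M_i$ be the span of those with $|P|=i$. Then $M_0\cong\Cx^X$ and $M_1\cong\bigoplus_\beta\Cx^Y$.

As in the binary Hamming scheme, the matrices from (1) have the same span as the projections onto $M_0,\dots,M_k$. The matrices from (2) and the sums $\sigma_j^++\sigma_j^-$ act on $M_0$ as $2^k\sigma_t$ and $2^k\sigma_{t_j}$, and they vanish on the other $M_i$. The difference $\sigma_j^+-\sigma_j^-$ acts as $2^kW_j$ on each summand $\Cx^Y$ of $M_1$, and it vanishes on the other $M_i$. By Proposition \ref{prop:signed}, the span of all the adjacency matrices is the stated graded algebra. In particular, $S$ is a scheme.

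Any two points over $x$ are linked, by a relation from (2). If distinct points $x,x'$ are linked through $z$ in $T$, fix a point over $z$. We can choose the signs over $x$ and over $x'$ independently, so some points over $x$ and $x'$ are linked through it. Hence $S$ is tight.
\end{proof}

\section{Hopf structures}\label{sec:Hopf}

A $\Cx[G]$-comodule algebra is the same thing as a $G$-graded algebra $A$, with coaction $a\mapsto g\otimes a$ on $A_g$. If $V$ is a representation of $G$ and $W$ is an $A$-module, then $a\in A_g$ acts on $V\otimes W$ as $g\otimes a$. This makes the Grothendieck group $R(A)$ of finite dimensional $A$-modules into an $R(G)$-module. For $A=\A(S)$ and $G=\Quo(S)$, these are the structures of \cite[Proposition 8.4 and Remark 8.5]{Fr}, and we write $R(S)$ for $R(A)$.

A semisimple graded complex algebra is a direct sum of graded simple ones. By Bahturin, Sehgal and Zaicev \cite{BSZ}, each of these has the form
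\[
\Mat_k(\Cx)\otimes\Cx^\alpha[H],\qquad \deg(e_{ij}\otimes u_h)=p_i^{-1}hp_j,
\]
where $H\leq G$, $\alpha\in H^2(H,\Cx^\times)$, $p_i\in G$, and $\Cx^\alpha[H]$ is the twisted group algebra. The pair $(H,\alpha)$ is unique up to conjugation in $G$ \cite[Proposition 3.1]{AH}.

Conjugation by $\sum_ip_i\otimes e_{ii}\otimes1$ turns the operator $p_i^{-1}hp_j\otimes e_{ij}\otimes u_h$ into $h\otimes e_{ij}\otimes u_h$. This summand therefore contributes to $R(A)$ the group $R^\alpha(H)$ of virtual $\alpha$-projective representations of $H$, with $R(G)$ acting by restriction. In particular, an elementary summand contributes the trivial module $\Z$, on which $R(G)$ acts through dimension.

\begin{thm}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $S$ is a scheme with $\Quo(S)=G$, then there is a positive $G$-algebra $B$, possibly zero, such that $\A(S)\cong\Cx[G]\oplus B_\Cx$ and $R(S)\cong R(G)\oplus R(B_\Cx)$.
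\item Conversely, let $B$ be any positive $G$-algebra. For every sufficiently large $m$, there is a scheme $S$ with $\Quo(S)=G$ such that
\[
\A(S)\cong\Cx[G]\oplus\Mat_8(B_\Cx)\oplus N
\]
as $\Cx[G]$-comodule algebras, where $N$ is a sum of $m$ elementary matrix algebras. Consequently
\[
R(S)\cong R(G)\oplus R(B_\Cx)\oplus\Z^m
\]
as $R(G)$-modules, by an isomorphism that matches the bases of irreducible representations.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $\Q S$ be the rational span of the adjacency matrices. Let $e\in\Q S$ be the matrix that averages over the cosets of $O^\vartheta(S)$. It is a symmetric central idempotent of degree $1$, and $e\,\Q S\cong\Q[G]$. Take $B=(1-e)\Q S$, with transposition as the involution. For $b\neq0$ in $B$, left multiplication by $bb^{\sf T}$ is nonzero, and it is positive semidefinite for the usual inner product of matrices. So its trace is positive.

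For (2), suppose that $B\neq0$, and choose a model as in Proposition \ref{prop:signed}. Start with the scheme of Lemma \ref{lem:base}. Apply Lemma \ref{lem:spread} until the index is $1$, and then apply Lemma \ref{lem:glue}. The result is a tight $G$-scheme whose adjacency algebra is the sum of $\Cx[G]$, $\Mat_8(B_\Cx)$ and a negligible algebra. If $B=0$, use instead the scheme $T_0$ from the proof of Lemma \ref{lem:base}, with $r=3$. Each further blow-up preserves tightness and adds one elementary summand. By Remark \ref{rem:tight}, all these schemes have thin quotient $G$.
\end{proof}

Define the {\it type} of a semisimple graded algebra to be the multiset of conjugacy classes of the pairs $(H,\alpha)$, with $H\neq1$, that belong to its graded simple summands. The {\it type of a scheme} is the type of the algebra $B_\Cx$ in Theorem \ref{thm:main}(1). We call a multiset of such classes {\it Galois invariant} if it is preserved by $(H,\alpha)\mapsto(H,\alpha^k)$ for all $k$ prime to $|G|$. Let $\varphi$ denote Euler's function.

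\begin{cor}\label{cor:type}
Let $\mathcal T$ be a finite multiset of conjugacy classes of pairs $(H,\alpha)$ with $1\neq H\leq G$.
\begin{enumerate}
\item $\mathcal T$ is the type of a scheme with thin quotient $G$ if and only if it is the type of $B_\Cx$ for a positive $G$-algebra $B$.
\item Some positive multiple of $\mathcal T$ is the type of such a scheme if and only if $\mathcal T$ is Galois invariant. In that case $\varphi(|G|)\mathcal T$ occurs, and if $G$ is abelian, $\mathcal T$ itself occurs.
\item If every $\alpha$ in $\mathcal T$ has order at most $2$, then $\mathcal T$ occurs.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{thm:main}. Each automorphism of $\Cx$ permutes the graded simple summands of $B_\Cx$. Every class $\alpha$ has a representative with values in the $|G|$-th roots of unity, so the type of $B_\Cx$ is Galois invariant.

Now let $\alpha$ have order $n$. Represent it by a cocycle with values in the group $U$ of $n$-th roots of unity, and let $\tilde H$ be the corresponding central extension of $H$ by $U$. Let $f\in\Q[\tilde H]$ be the sum of the idempotents belonging to the faithful characters of $U$. Then $f\Q[\tilde H]$, with the involution induced by inversion, is a positive $G$-algebra. Its complexification is
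\[
\bigoplus_{k\in(\Z/n)^\times}\Cx^{\alpha^k}[H].
\]
By (1), every sum of the types of these algebras occurs. This proves (3). If $\mathcal T$ is Galois invariant, then $\varphi(|G|)\mathcal T$ is the sum of the images of $\mathcal T$ under $(\Z/|G|)^\times$, so it is such a sum. If $G$ is also abelian, conjugation identifies no two distinct pairs, and $\mathcal T$ itself is such a sum.
\end{proof}

\begin{example}
Galois invariance alone is not sufficient in general, so the rational algebra in Corollary \ref{cor:type}(1) is needed. Let $H=(\Z/3)^2$ and $G=H\rtimes\Z/4$, where a generator of $\Z/4$ exchanges the two coordinates. This generator inverts $H^2(H,\Cx^\times)\cong\Z/3$. Thus a single class $(H,\alpha)$ with $\alpha\ne1$ is Galois invariant. By the proof above, two copies of it form the type of a scheme.

One copy does not. Otherwise, complex conjugation would preserve the corresponding summand $D$ of the adjacency algebra. The primitive central idempotents $f_i$ of $D_1$ are indexed by a subset of $G/H=\Z/4$, and $f_iDf_j$ is supported on the coset $j-i$. Complex conjugation preserves degrees and is an involution, so it takes each $f_i$ to $f_{i+u}$, for a fixed $u$ with $2u=0$. The $H$-graded algebra $f_iDf_i$ has cohomology class $\alpha^{(-1)^i}$, and complex conjugation inverts this class. So $u$ is odd, a contradiction.
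\end{example}

\end{document}
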